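# The worst-case advantage of PPT measurements over local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements with positive partial transpose (PPT) are the standard tractable substitute for measurements implemented by local operations and classical communication (LOCC). On $\mathbb C^d\otimes\mathbb C^d$, the largest factor by which this substitution overestimates the distinguishability of two states was known only to lie between the orders $\sqrt d$ and $d$. We prove that its order is $\sqrt d$, and we find the order for every fixed number of parties and all local dimensions. We also show that forbidding communication costs a further factor of order $\sqrt d$ on typical pairs of states, which answers a question of Aubrun and Lancien. Finally, we prove that every PPT state on $\mathbb C^d\otimes\mathbb C^d$ is dominated by $d^{7/8}$ times a separable state.

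## 1 Introduction

Let $k\ge2$ and $2\le d_1\le\dots\le d_k$ be integers. Write $H_j:=\mathbb C^{d_j}$, $H:=H_1\otimes\dots\otimes H_k$, and $D:=d_1\cdots d_k$. A **measurement** on $H$ is a finite family $(E_i)$ of positive operators with sum $1$. Following W. Matthews, S. Wehner, and A. Winter [15], one attaches to a class $\mathbf M$ of measurements the **distinguishability norm**
$$\|\Delta\|_{\mathbf M}:=\sup_{(E_i)\in\mathbf M}\sum_i|\operatorname{Tr}(E_i\Delta)|,\qquad \Delta=\Delta^*\in B(H).$$
If a system is equally likely to be in the state $\rho$ or the state $\sigma$, then the best probability of identifying its state using $\mathbf M$ is $\frac12+\frac14\|\rho-\sigma\|_{\mathbf M}$.

When the factors of $H$ belong to different parties, five classes are commonly studied.

- $\mathbf{LO}$: the parties measure independently.
- $\mathbf{LOCC}^\to$: the first $k-1$ parties measure independently, and the last chooses a measurement after learning their outcomes.
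- $\mathbf{LOCC}$: the parties use finitely many rounds of local operations and classical communication.
- $\mathbf{SEP}$: every $E_i$ is a sum of tensor products of positive operators.
- $\mathbf{PPT}$: every $E_i$ stays positive when any set of tensor factors is transposed.

Each class is contained in the next. The $\mathbf{LOCC}$ norm is difficult to analyze, whereas the $\mathbf{PPT}$ norm is given by a semidefinite program. The latter has therefore served as a proxy for the former since the early work on quantum data hiding [6]. The worst-case cost of such a replacement is
$$\Lambda_{\mathbf M}:=\sup_{\Delta\ne0}\frac{\|\Delta\|_{\mathbf{PPT}}}{\|\Delta\|_{\mathbf M}}.$$

Consider $H=\mathbb C^d\otimes\mathbb C^d$. The advantage of *unrestricted* measurements over each of the five classes has worst-case order $d$ [5, 12, 15]. The ratios between the classes are less well understood. G. Aubrun and C. Lancien [1] proved that, for two random states, the $\mathbf{PPT}$ norm of the difference has order $1$, while its $\mathbf{LOCC}^\to$, $\mathbf{LOCC}$, and $\mathbf{SEP}$ norms have order $d^{-1/2}$. Hence $c\sqrt d\le\Lambda_{\mathbf{LOCC}}\le Cd$, and we know of no earlier improvement of either exponent. This leaves two questions, the second of which is raised in Section 2.3 of [1].

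**(Q.1)** What is the order of $\Lambda_{\mathbf M}$ for each of the four smaller classes?

**(Q.2)** Is an unbounded gap between $\mathbf{LO}$ and $\mathbf{LOCC}^\to$ typical?

We answer both, for any number of parties. On $(\mathbb C^d)^{\otimes k}$, the answers are as follows.

**(A.1)** The order is $d^{(k-1)/2}$ for $\mathbf{LOCC}^\to$, $\mathbf{LOCC}$, and $\mathbf{SEP}$. It is $d^{k/2}$ for $\mathbf{LO}$.

**(A.2)** Yes. For random states, the ratio of the two norms has order $\sqrt d$.

The PPT condition is also used as a proxy for separability of states, which prompts a third question.

**(Q.3)** By what factor can the expectation of a positive operator in a PPT state exceed its largest expectation in a separable state?

Here our answer is partial.

**(A.3)** On $\mathbb C^d\otimes\mathbb C^d$, the elementary bound $d$ can be improved to $d^{7/8}$. The optimal exponent is at least $1/2$, and we do not determine it.

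### 1.1 Main results on PPT measurements and states

**Notation 1.1.1.** The operator norm is $\|\cdot\|$, and the Schatten $p$-norm is $\|\cdot\|_p$. Vectors are columns, and inner products are linear in the first argument. The letters $c,C$ denote positive absolute constants, while $c_k,C_k$ depend only on $k$. We write $a\asymp_kb$ if $c_kb\le a\le C_kb$.

**Theorem 1.1.2 (Worst-case ratios).** *For every selfadjoint $\Delta\in B(H)$,*
$$\|\Delta\|_{\mathbf{PPT}}\le\Bigg(\prod_{j=1}^{k-1}12\big(1+\sqrt{d_j}\big)\Bigg)\|\Delta\|_{\mathbf{LOCC}^\to}.\tag{1.1}$$
*Moreover,*
$$\Lambda_{\mathbf{LOCC}^\to}\asymp_k\Lambda_{\mathbf{LOCC}}\asymp_k\Lambda_{\mathbf{SEP}}\asymp_k\sqrt{d_1\cdots d_{k-1}}.$$
*If $d_k^2\le D$, as happens when the local dimensions are equal, then $\Lambda_{\mathbf{LO}}\asymp_k\sqrt D$. All the lower bounds are witnessed by differences of states.*

**Proof.** This is the combination of Corollaries 3.2.2 and 4.2.2. ∎

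In the protocol behind (1.1), the measurements of the first $k-1$ parties are explicit and do not depend on $\Delta$.

**Theorem 1.1.3 (Typical states).** *Fix $k$. Let $\rho,\sigma$ be independent states on $(\mathbb C^d)^{\otimes k}$, each uniformly distributed with respect to the Hilbert–Schmidt volume. With probability tending to $1$ as $d\to\infty$,*
$$\|\rho-\sigma\|_{\mathbf{LO}}\asymp_kd^{-k/2}\quad\text{and}\quad\|\rho-\sigma\|_{\mathbf{LOCC}^\to}\asymp_kd^{-(k-1)/2}.$$

The proof is in Section 4.2. The new assertion is the first estimate; the second goes back to [1].

Now let $k=2$. For $M\in B(H)$, write $M_1:=\operatorname{Tr}_{H_2}M$ and $M_2:=\operatorname{Tr}_{H_1}M$. If $M\ge0$, let $h_{\rm SEP}(M)$ and $h_{\rm PPT}(M)$ be the maxima of $\operatorname{Tr}(M\rho)$ over separable states and over PPT states, respectively.

**Theorem 1.1.4 (PPT states).** *If $M\in B(H_1\otimes H_2)$ is positive, then*
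$$h_{\rm PPT}(M)^8\le h_{\rm SEP}(M)\,\|M\|^2\,\|M_1\|^2\,\|M_2\|^3.\tag{1.2}$$
*If $d_1=d_2=d$, then $h_{\rm PPT}(M)\le d^{7/8}h_{\rm SEP}(M)$. In this case, every PPT state $\rho$ satisfies $\rho\le d^{7/8}\sigma$ for some separable state $\sigma$.*

We prove this in Section 5. It implies that the relative entropy of entanglement of a PPT state is at most $\frac78\log d$, compared with $\log d$ for a maximally entangled state.

### 1.2 Discussion of the arguments

To explain the ideas, take $k=2$ and $d_1=d_2=d$. A two-outcome PPT measurement corresponds to a selfadjoint block matrix $X=[X_{ij}]$ such that both $[X_{ij}]$ and $[X_{ji}]$ are contractions. To imitate it locally, we seek a decomposition
$$X=\mathbb E\big[\xi\eta^*\otimes f(\xi,\eta)\big],$$
where $\xi,\eta$ are random sign vectors and $f$ is uniformly bounded. The iterated noncommutative Khintchine inequality of U. Haagerup and G. Pisier [9] controls $f$ by four arrangements of the blocks: the two square matrices above, one long row, and one long column. The PPT condition bounds exactly the first two, and the other two cost only $\sqrt d$. Without that condition, the transposed arrangement could cost $d$.

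The difficulty in (Q.2) is that local measurements can have arbitrarily many outcomes, so a direct net argument is too expensive. We sample $d$ outcomes from each measurement. This preserves the quantity of interest in expectation. The sample is no longer a measurement, but its Schatten $4$-norm is controlled, and that is enough.

For (Q.3), we start from $\operatorname{Tr}(M\rho)^2\le\operatorname{Tr}((M^\Gamma)^2\rho^\Gamma)$, where $\Gamma$ is the partial transpose. When $M=\rho$, this is the third-moment criterion of [7]. We identify the right side as a matrix coefficient of a trilinear form evaluated on operators. A recent multiplicativity theorem for conjugate pairs of tensors [19] then allows us to pass from operators to vectors.

## 2 Background

### 2.1 Partial transposes and local measurements

For $S\subseteq\{1,\dots,k\}$, let $X^{\Gamma_S}$ be the transpose of $X\in B(H)$ in the factors indexed by $S$. Put $\|X\|_\Gamma:=\max_S\|X^{\Gamma_S}\|$. Partial transposition preserves selfadjointness, the trace, and the Hilbert–Schmidt inner product.

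**Lemma 2.1.1 (Consequences of the PPT condition).**

(i) *$\|\Delta\|_{\mathbf{PPT}}=\max\{\operatorname{Tr}(X\Delta):X=X^*,\ \|X\|_\Gamma\le1\}$.*

(ii) (Reduction criterion [10]) *If $k=2$ and $\rho$ is a PPT state, then $\rho\le1\otimes\rho_2$.*

**Proof.** (i) If $(E_i)$ is PPT and $X=\sum_i\pm E_i$, then $1\pm X^{\Gamma_S}\ge0$ for every $S$. Choosing the signs to match those of $\operatorname{Tr}(E_i\Delta)$ gives one inequality. For the other, use the PPT measurement $\big(\frac{1+X}2,\frac{1-X}2\big)$.

(ii) With $W_{ij}:=(e_ie_j^*-e_je_i^*)\otimes1$, one has $1\otimes\rho_2-\rho=\sum_{i<j}W_{ij}\,\rho^{\Gamma_{\{1\}}}\,W_{ij}^*\ge0$. ∎

**Theorem 2.1.2 (Lancien–Winter [13]).** *Every selfadjoint $\Delta\in B(H)$ satisfies $\|\Delta\|_{\mathbf{LO}}\ge18^{-k/2}\|\Delta\|_2$.*

### 2.2 Rows, columns, and free generators

For a finite family $x=(x_i)$ of operators between two Hilbert spaces, define
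$$\|x\|_C:=\Big\|\sum_ix_i^*x_i\Big\|^{1/2}=\Big\|\sum_ie_i\otimes x_i\Big\|,\qquad\|x\|_R:=\Big\|\sum_ix_ix_i^*\Big\|^{1/2}=\Big\|\sum_ie_i^*\otimes x_i\Big\|.$$
Let $\mathcal C$ be the reduced $C^*$-algebra of the free group on $g_1,g_2,\dots$, let $u_i\in\mathcal C$ be left translation by $g_i$, and let $\tau$ be the canonical trace. All $C^*$-tensor products below are minimal. The cube $\Omega_d:=\{\pm1\}^d$ carries the uniform probability measure.

**Lemma 2.2.1 (Haagerup–Pisier [9]).**

(i) *$\|\sum_iu_i\otimes x_i\|\le\|x\|_C+\|x\|_R$.*

(ii) *Let $\mathcal A$ be a unital $C^*$-algebra and $Y\in\mathcal C\otimes\mathcal A$. The coefficients $x_i:=(\tau\otimes\mathrm{id})((u_i^*\otimes1)Y)$, $1\le i\le d$, satisfy $\max\{\|x\|_C,\|x\|_R\}\le\|Y\|$.*

**Proof.** (i) Let $p_i$ and $q_i$ project onto the reduced words beginning with $g_i$ and $g_i^{-1}$, respectively. Then $u_i=p_iu_i+u_iq_i$. Orthogonality of the $p_i$ gives $\|\sum_ip_iu_i\otimes x_i\|\le\|x\|_C$. Orthogonality of the $q_i$ gives $\|\sum_iu_iq_i\otimes x_i\|\le\|x\|_R$.

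(ii) Put $Z:=Y-\sum_iu_i\otimes x_i$. Then
$$0\le(\tau\otimes\mathrm{id})(Z^*Z)=(\tau\otimes\mathrm{id})(Y^*Y)-\sum_ix_i^*x_i.$$
Since $\tau$ is a trace, the same computation applies to $ZZ^*$. ∎

The next statement is the dual form of the noncommutative Khintchine inequality of F. Lust-Piquard and Pisier [14], with the constant of Haagerup and M. Musat [8]. We need it for arbitrary $C^*$-algebras, so we recall the argument of [8] in Section A.1.

**Theorem 2.2.2 (Dual Khintchine inequality).** *Let $x_1,\dots,x_d$ belong to a unital $C^*$-algebra $\mathcal A$. There is a function $f\colon\Omega_d\to\mathcal A$ such that $\mathbb E[\xi_if(\xi)]=x_i$ for all $i$ and*
$$\max_\xi\|f(\xi)\|\le\sqrt3\max\{\|x\|_C,\|x\|_R\}.$$

### 2.3 Concentration on the unitary group

Let $U$ be a Haar distributed unitary on $H$. If a real function $\varphi$ is $L$-Lipschitz with respect to $\|\cdot\|_2$, then
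$$\mathbb P\big(|\varphi(U)-\mathbb E\varphi(U)|>t\big)\le2e^{-cDt^2/L^2};$$
see [16]. We use this through a standard net argument.

**Lemma 2.3.1.** *Let $\Delta\in B(H)$ have trace zero. Let $V_1,\dots,V_m$ be real normed spaces whose dimensions have sum $n\ge1$. Let $\mathcal W$ be a nonempty finite set of real-multilinear maps $w\colon V_1\times\dots\times V_m\to B(H)$ with $\|w(v)\|_2\le\prod_l\|v_l\|$. If $N\ge\log|\mathcal W|+n\log(1+4m)$, then, with probability at least $1-e^{-N}$,*
$$\max_{w\in\mathcal W}\ \sup_{\|v_l\|\le1}|\operatorname{Tr}(U\Delta U^*w(v))|\le C\|\Delta\|\sqrt{N/D}.$$

**Proof.** For fixed $w$ and $v$, the trace has mean zero and is $2\|\Delta\|$-Lipschitz in $U$. The unit ball of $V_l$ has a $\frac1{2m}$-net with at most $(1+4m)^{\dim V_l}$ points. By telescoping, the supremum is at most twice the maximum over the product of these nets. Apply concentration to the real and imaginary parts, and take a union bound over at most $e^N$ choices. ∎

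## 3 Local simulation of PPT measurements

### 3.1 Bounded functions with prescribed coefficients

Theorem 2.2.2 is nonlinear, so it cannot simply be tensored with itself. As in [9], free generators provide a way to iterate it.

**Proposition 3.1.1.** *Let $x_{i_1\dots i_m}\in B(H_k)$ for $1\le i_l\le n_l$, and put*
$$Y:=\sum u_{i_1}\otimes\dots\otimes u_{i_m}\otimes x_{i_1\dots i_m}.$$
*There is a function $f\colon\Omega_{n_1}\times\dots\times\Omega_{n_m}\to B(H_k)$ such that*
$$\mathbb E\big[\xi^1_{i_1}\cdots\xi^m_{i_m}f(\xi^1,\dots,\xi^m)\big]=x_{i_1\dots i_m}\quad\text{and}\quad\max\|f\|\le3^{m/2}\|Y\|.$$

**Proof.** By Lemma 2.2.1(ii) and Theorem 2.2.2, an element of $\mathcal C\otimes\mathcal A$ can be replaced by an element of $C(\Omega_n)\otimes\mathcal A$ whose coefficient at $\xi_i$ is the original coefficient at $u_i$, for each $i\le n$. The norm increases by a factor of at most $\sqrt3$.

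Starting with $Y$, make this replacement in each of the $m$ copies of $\mathcal C$. At each step, let $\mathcal A$ be the tensor product of all the other current factors. A joint coefficient can be computed by first taking the coefficient in the factor being replaced, so no step changes it. After $m$ steps we have the required $f$. ∎

### 3.2 Separation of variables

Let $\Sigma_d:=\Omega_d\times\Omega_d\times\{\pm1,\pm\mathrm i\}$, and define
$$P_d(\xi,\eta,\theta):=\frac{(\xi+\theta\eta)(\xi+\theta\eta)^*}{2|\Sigma_d|}.$$
Expanding the numerator shows that $P_d$ is a measurement on $\mathbb C^d$ and that
$$\sum_\theta2\theta\,P_d(\xi,\eta,\theta)=4^{-d}\,\xi\eta^*.\tag{3.1}$$
Write $\Sigma:=\Sigma_{d_1}\times\dots\times\Sigma_{d_{k-1}}$ and $P(\omega):=P_{d_1}(\omega_1)\otimes\dots\otimes P_{d_{k-1}}(\omega_{k-1})$ for $\omega\in\Sigma$.

**Theorem 3.2.1 (Decomposition).** *For every selfadjoint $X\in B(H)$, there are selfadjoint operators $F(\omega)\in B(H_k)$ such that*
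$$X=\sum_{\omega\in\Sigma}P(\omega)\otimes F(\omega)\quad\text{and}\quad\max_\omega\|F(\omega)\|\le\|X\|_\Gamma\prod_{l=1}^{k-1}12\big(1+\sqrt{d_l}\big).$$

**Proof.** Expand $X$ in matrix units, and define $Y$ with the same coefficients:
$$X=\sum_{\mathbf i,\mathbf j}\Big(\bigotimes_{l<k}e_{i_l}e_{j_l}^*\Big)\otimes X_{\mathbf{ij}},\qquad Y:=\sum_{\mathbf i,\mathbf j}\Big(\bigotimes_{l<k}(u_{i_l}\otimes u_{j_l})\Big)\otimes X_{\mathbf{ij}}.$$
Apply Lemma 2.2.1(i) to each of the $2(k-1)$ free factors. This bounds $\|Y\|$ by a sum of $4^{k-1}$ norms. In each of them, the pair $u_i\otimes u_j$ belonging to party $l$ has been replaced by one of
$$e_ie_j^*,\qquad e_je_i^*,\qquad e_i\otimes e_j,\qquad e_i^*\otimes e_j^*.$$
The first choice leaves the $l$th factor of $X$ unchanged, and the second transposes it.

For the third choice, note that any $d\times d$ matrix of operators between Hilbert spaces satisfies
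$$\Big\|\sum_{i,j}e_i\otimes e_j\otimes x_{ij}\Big\|^2\le\sum_j\Big\|\sum_ix_{ij}^*x_{ij}\Big\|\le d\,\Big\|\sum_{i,j}e_ie_j^*\otimes x_{ij}\Big\|^2.$$
Taking adjoints gives the same estimate for the fourth choice. Each occurrence of either can thus be changed to the first choice at a cost of $\sqrt{d_l}$. After these changes, we are left with a partial transpose of $X$. Therefore,
$$\|Y\|\le\|X\|_\Gamma\prod_{l<k}\big(2+2\sqrt{d_l}\big).$$

Proposition 3.1.1 now supplies a function $f$ of the independent sign vectors $\xi^l,\eta^l$, $l<k$, such that
$$X=\mathbb E\Big[\Big(\bigotimes_{l<k}\xi^l(\eta^l)^*\Big)\otimes f\Big]\quad\text{and}\quad\max\|f\|\le3^{k-1}\|Y\|.$$
By (3.1), the function $F:=f\prod_{l<k}2\theta_l$ gives the desired decomposition and bound. Since $X$ and all $P(\omega)$ are selfadjoint, we may replace $F$ by $(F+F^*)/2$. ∎

**Corollary 3.2.2 (Upper bounds).** *Inequality (1.1) holds, and $\Lambda_{\mathbf{LO}}\le18^{k/2}\sqrt D$.*

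**Proof.** Let $\Delta_\omega\in B(H_k)$ be the partial trace of $(P(\omega)\otimes1)\Delta$ over the first $k-1$ factors. It is selfadjoint. Suppose the first $k-1$ parties measure $P$ and the last, on learning $\omega$, measures in an eigenbasis of $\Delta_\omega$. This protocol shows that $\sum_\omega\|\Delta_\omega\|_1\le\|\Delta\|_{\mathbf{LOCC}^\to}$. For $X$ and $F$ as in Theorem 3.2.1, it follows that
$$\operatorname{Tr}(X\Delta)=\sum_\omega\operatorname{Tr}(F(\omega)\Delta_\omega)\le\max_\omega\|F(\omega)\|\cdot\|\Delta\|_{\mathbf{LOCC}^\to}.$$
Lemma 2.1.1(i) gives (1.1). The second assertion follows from Theorem 2.1.2 and $\|\Delta\|_{\mathbf{PPT}}\le\|\Delta\|_1\le\sqrt D\|\Delta\|_2$. ∎

## 4 Lower bounds and typical states

### 4.1 Measurements without communication

Let $\mathcal S$ be the set of the $2^D$ diagonal matrices on $H$ with diagonal entries $\pm1$. Define
$$Z(\Delta):=\max_{s\in\mathcal S}\ \sup\big|\operatorname{Tr}\big(\Delta\,(X_1\otimes\dots\otimes X_k)\,s\,(Y_1\otimes\dots\otimes Y_k)^*\big)\big|,$$
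where the supremum is over $X_j,Y_j\in B(H_j)$ with $\|X_j\|_4,\|Y_j\|_4\le1$.

**Proposition 4.1.1 (Sampling bound).** *Every selfadjoint $\Delta$ satisfies $\|\Delta\|_{\mathbf{LO}}\le2^{k/2}\sqrt D\,Z(\Delta)$.*

**Proof.** Fix a measurement in $\mathbf{LO}$, and let $b$ be the corresponding sum $\sum_i|\operatorname{Tr}(E_i\Delta)|$. Splitting the local operators into rank-one pieces cannot decrease $b$. We may thus assume that party $j$ uses operators $d_j\,p_j(v)\,vv^*$, where $p_j$ is a finitely supported probability distribution on unit vectors and $\mathbb E_{v\sim p_j}[vv^*]=1/d_j$. With independent $v_j\sim p_j$,
$$b=D\,\mathbb E\,\big|\langle\Delta(v_1\otimes\dots\otimes v_k),v_1\otimes\dots\otimes v_k\rangle\big|.$$

Independently for each $j$, form a matrix $X_j$ from $d_j$ independent columns with law $p_j$. Each of the $D$ columns of $X:=X_1\otimes\dots\otimes X_k$ has the law of $v_1\otimes\dots\otimes v_k$. Consequently,
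$$b=\mathbb E\sum_{\mathbf i}|(X^*\Delta X)_{\mathbf{ii}}|=\mathbb E\max_{s\in\mathcal S}\operatorname{Tr}(\Delta XsX^*)\le Z(\Delta)\prod_j\mathbb E\|X_j\|_4^2.$$
Two different columns $v,v'$ of $X_j$ satisfy $\mathbb E|\langle v,v'\rangle|^2=1/d_j$. Hence $\mathbb E\|X_j\|_4^4=\mathbb E\|X_j^*X_j\|_2^2=2d_j-1$, and so $\mathbb E\|X_j\|_4^2\le\sqrt{2d_j}$. ∎

### 4.2 Random rotations

Parts (i) and (ii) of the next proposition are versions of the estimates of [1] for arbitrary local dimensions. Part (iii) is the new ingredient.

**Proposition 4.2.1.** *Let $\Delta\neq0$ be selfadjoint with trace zero, let $U$ be Haar distributed, and put $\Delta_U:=U\Delta U^*$.*

(i) *With probability at least $1-e^{-D}$, we have $\|\Delta_U\|_{\mathbf{PPT}}\ge c\|\Delta\|_2^2/\|\Delta\|$.*

(ii) *With probability at least $1-e^{-d_k}$, we have $\|\Delta_U\|_{\mathbf{SEP}}\le C_k\sqrt{Dd_k}\,\|\Delta\|$.*

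(iii) *If $d_k^2\le D$, then, with probability at least $1-e^{-D}$, we have $\|\Delta_U\|_{\mathbf{LO}}\le C_k\sqrt D\,\|\Delta\|$.*

**Proof.** (i) Apply Lemma 2.3.1 to the $2^k\le D$ maps $(x,y)\mapsto(xy^*)^{\Gamma_S}$ on $H\times H$, with $N=CD$. It gives $\|\Delta_U\|_\Gamma\le C\|\Delta\|$. Now take $X=\Delta_U/\|\Delta_U\|_\Gamma$ in Lemma 2.1.1(i).

(ii) A separable measurement can be refined into positive multiples of pure product states, and the coefficients have sum $D$. Thus $\|\Delta_U\|_{\mathbf{SEP}}\le D\sup_x|\langle\Delta_Ux,x\rangle|$, where $x$ ranges over product unit vectors. Apply Lemma 2.3.1, with $N=C_kd_k$, to the map
$$(x_1,y_1,\dots,x_k,y_k)\mapsto x_1y_1^*\otimes\dots\otimes x_ky_k^*.$$

(iii) By Hölder's inequality,
$$\big\|(X_1\otimes\dots\otimes X_k)\,s\,(Y_1\otimes\dots\otimes Y_k)^*\big\|_2\le\prod_j\|X_j\|_4\|Y_j\|_4.$$
Lemma 2.3.1 therefore applies to the maps defining $Z$, with $|\mathcal W|\le2^D$, $m=2k$, and $n=4\sum_jd_j^2\le4kD$. Taking $N=C_kD$ gives $Z(\Delta_U)\le C_k\|\Delta\|$. Proposition 4.1.1 finishes the proof. ∎

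**Corollary 4.2.2 (Lower bounds).** *We have $\Lambda_{\mathbf{SEP}}\ge c_k\sqrt{D/d_k}$. If $d_k^2\le D$, then also $\Lambda_{\mathbf{LO}}\ge c_k\sqrt D$. Both bounds are witnessed by a difference of states.*

**Proof.** Let $\Delta$ have the eigenvalues $1$ and $-1$, each with multiplicity $\lfloor D/2\rfloor$, and one zero eigenvalue if $D$ is odd. Then $\|\Delta\|=1$ and $\|\Delta\|_2^2\ge D/2$. Since $D\ge4$ and $d_k\ge2$, the applicable events in Proposition 4.2.1 occur together with positive probability. Divide (i) by (ii) or (iii), and note that $\Delta_U/\lfloor D/2\rfloor$ is a difference of states. ∎

**Proof of Theorem 1.1.3.** Each of $\rho,\sigma$ has the law of $GG^*/\operatorname{Tr}(GG^*)$, where $G$ is a $D\times D$ matrix of independent standard complex Gaussians. Standard Wishart asymptotics (see [2, Chapter 6]) give the limits in probability
$$D\|\rho\|\to4,\qquad D\operatorname{Tr}\rho^2\to2,\qquad D\operatorname{Tr}(\rho\sigma)\to1.$$
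So, with probability tending to $1$, the operator $\Delta:=\rho-\sigma$ satisfies $\|\Delta\|\le5/D$ and $\|\Delta\|_2^2\ge1/D$.

For an independent Haar unitary $U$, the operators $\Delta$ and $\Delta_U$ have the same law. We may therefore apply Proposition 4.2.1 conditionally on $\Delta$. Part (iii) and Theorem 2.1.2 give $\|\Delta\|_{\mathbf{LO}}\asymp_kD^{-1/2}$. Parts (i) and (ii), together with (1.1), give $\|\Delta\|_{\mathbf{LOCC}^\to}\asymp_k(d/D)^{1/2}$. ∎

## 5 PPT states

### 5.1 Trilinear forms evaluated on operators

Let $H_1,H_2,H_3$ be finite-dimensional Hilbert spaces with fixed orthonormal bases. For $T\in H_1\otimes H_2\otimes H_3$, define
$$\nu(T):=\max\big\{|\langle(X_1\otimes X_2\otimes X_3)T,T\rangle|:X_j\in B(H_j),\ \|X_j\|_2\le1\big\}.$$
This is the injective norm of the three-party tensor $T\otimes\overline T$. We regard $T^{\otimes n}$ as an element of $H_1^{\otimes n}\otimes H_2^{\otimes n}\otimes H_3^{\otimes n}$.

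**Theorem 5.1.1 (Multiplicativity on conjugate pairs [19]).** *For all $n\geq1$, we have $\nu(T^{\otimes n})=\nu(T)^n$.*

Because this result is very recent, we include a proof in Section A.2. We now combine it with the trace method. The norm $\|\sum_ix_i\otimes\overline{x_i}\|^{1/2}$ that appears in the argument is that of Pisier's operator Hilbert space [18].

**Lemma 5.1.2.** *Let $A=(A_a)$, $B=(B_b)$, and $C=(C_c)$ be families of rectangular matrices indexed by the bases of $H_1$, $H_2$, and $H_3$. Then $K:=\sum T_{abc}\,A_a\otimes B_b\otimes C_c$ satisfies*
$$\|K\|^2\le\nu(T)\prod_{x\in\{A,B,C\}}\|x\|_R\|x\|_C.$$

**Proof.** Let $X_A\in B(H_1^{\otimes n})$ have the entry $\operatorname{Tr}(A_{a_1}A_{a_1'}^*\cdots A_{a_n}A_{a_n'}^*)$ in row $(a_1',\dots,a_n')$ and column $(a_1,\dots,a_n)$. Define $X_B$ and $X_C$ similarly. Expanding the trace and using Theorem 5.1.1, we get
$$\|K\|^{2n}\le\operatorname{Tr}\big((KK^*)^n\big)=\langle(X_A\otimes X_B\otimes X_C)T^{\otimes n},T^{\otimes n}\rangle\le\nu(T)^n\|X_A\|_2\|X_B\|_2\|X_C\|_2.$$
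If $Q:=\sum_aA_a\otimes\overline{A_a}$, then $\|X_A\|_2^2=\operatorname{Tr}((QQ^*)^n)$. Hence $\|X_A\|_2^{1/n}\to\|Q\|$. Writing $Q=\sum_a(A_a\otimes1)(1\otimes\overline{A_a})$ as a row times a column gives $\|Q\|\le\|A\|_R\|A\|_C$. The same holds for the other two families. Take $n$th roots and let $n\to\infty$. ∎

### 5.2 Proof of Theorem 1.1.4

Write $h:=h_{\rm SEP}(M)$, and let $\rho$ be a PPT state. By approximation, we may assume that $\rho_2$ is invertible. Choose $H_3$ and operators $T,S\colon H_3\to H_1\otimes H_2$ with $M=TT^*$ and $\rho=SS^*$. We identify these operators with the tensors $(T_{abc})$ and $(S_{abc})$.

*Step 1: a bound for $\nu(T)$.* Let $W:=X_1\otimes X_2$, where $\|X_1\|_2=\|X_2\|_2=1$. The supremum over $X_3$ in the definition of $\nu(T)$ equals $\|T^*WT\|_2$. By the Cauchy–Schwarz inequality,
$$\|T^*WT\|_2^2=\operatorname{Tr}(MW^*MW)\le\|WM\|_2\|MW\|_2.$$
Both $W^*W$ and $WW^*$ are product states, and $M^2\le\|M\|M$. Each factor on the right is thus at most $(h\|M\|)^{1/2}$. We obtain the two-copy estimate (compare [19])
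$$\nu(T)^2\le h\|M\|.\tag{5.1}$$

*Step 2: the third moment.* Let $\Gamma$ transpose $H_2$. Since $\rho^\Gamma$ is a state and $M^\Gamma$ is selfadjoint,
$$\operatorname{Tr}(M\rho)^2=\operatorname{Tr}(M^\Gamma\rho^\Gamma)^2\le\operatorname{Tr}(M^\Gamma M^\Gamma\rho^\Gamma).\tag{5.2}$$
In coordinates, the right side is
$$\sum T_{abc}\,\overline{T_{a'b''c}}\;T_{a'b'c'}\,\overline{T_{a''bc'}}\;S_{a''b''c''}\,\overline{S_{ab'c''}},$$
summed over all nine indices. Define $A_a\colon H_2\to H_3$, $B_b\colon H_3\to H_1$, and $C_c\colon H_1\to H_2$ by
$$(A_a)_{c''b'}:=\overline{S_{ab'c''}},\qquad(B_b)_{a''c'}:=\overline{T_{a''bc'}},\qquad(C_c)_{b''a'}:=\overline{T_{a'b''c}}.$$
Also define vectors by $x_{b'c'a'}:=T_{a'b'c'}$ and $y_{c''a''b''}:=\overline{S_{a''b''c''}}$. The sum above is then $\langle(\sum T_{abc}A_a\otimes B_b\otimes C_c)x,y\rangle$. Inserting $\rho_2^{-1/2}\rho_2^{1/2}$ in the first factor gives
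$$\operatorname{Tr}(M^\Gamma M^\Gamma\rho^\Gamma)=\langle K\tilde x,y\rangle,\tag{5.3}$$
where
$$\tilde A_a:=A_a\rho_2^{-1/2},\qquad K:=\sum T_{abc}\,\tilde A_a\otimes B_b\otimes C_c,\qquad\tilde x:=(\rho_2^{1/2}\otimes1\otimes1)x.$$

*Step 3: row and column norms.* We have $\|y\|^2=\operatorname{Tr}\rho=1$ and $\|\tilde x\|^2=\operatorname{Tr}(\rho_2M_2)\le\|M_2\|$. Since $\sum_aA_a^*A_a=\rho_2$, we have $\|\tilde A\|_C=1$. Lemma 2.1.1(ii) gives
$$\|\tilde A\|_R^2=\|S^*(1\otimes\rho_2^{-1})S\|=\big\|(1\otimes\rho_2^{-1/2})\,\rho\,(1\otimes\rho_2^{-1/2})\big\|\le1.$$
Directly from the definitions,
$$\sum_bB_b^*B_b=\overline{T^*T},\qquad\sum_bB_bB_b^*=\overline{M_1},\qquad\sum_cC_c^*C_c=M_1,\qquad\sum_cC_cC_c^*=\overline{M_2}.$$
By (5.2), (5.3), and Lemma 5.1.2,
$$\operatorname{Tr}(M\rho)^8\le\|K\|^4\|\tilde x\|^4\le\nu(T)^2\,\|M\|\,\|M_1\|^2\,\|M_2\|^3.$$
Together with (5.1), this proves (1.2).

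*Step 4: the dimension bound.* Suppose $d_1=d_2=d$. Summing over an orthonormal basis gives $\|M_1\|,\|M_2\|\le dh$. If a unit vector has Schmidt decomposition $\psi=\sum_is_i\,v_i\otimes w_i$, then $\|M^{1/2}\psi\|\le\sum_is_i\sqrt h\le\sqrt{dh}$. Thus $\|M\|\le dh$ as well, and (1.2) yields $h_{\rm PPT}(M)\le d^{7/8}h$.

Finally, fix a PPT state $\rho$. Let $M$ range over all states and $\sigma$ over separable states. The minimax theorem gives
$$\min_\sigma\max_M\operatorname{Tr}\big(M(\rho-d^{7/8}\sigma)\big)=\max_M\big(\operatorname{Tr}(M\rho)-d^{7/8}h_{\rm SEP}(M)\big)\le0.$$
A minimizing $\sigma$ satisfies $\rho\le d^{7/8}\sigma$. ∎

**Remark 5.2.1 (Low rank).** Suppose the range projection $P$ of a PPT state on $\mathbb C^d\otimes\mathbb C^d$ has rank $rd$ and scalar partial traces. Then (1.2) gives $h_{\rm SEP}(P)\ge r^{-5}$, independently of $d$. For $r=1$, this says that the range contains a product vector, which also follows from the low-rank separability theorem of [11].

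**Remark 5.2.2 (The remaining gap).** A Haar random projection $P$ of rank $d$ typically has $h_{\rm SEP}(P)\le C/d$ [3] and $\|P^\Gamma\|\le C/\sqrt d$ [17]. The state proportional to $P+\|P^\Gamma\|1$ is PPT, so $h_{\rm PPT}(P)\ge c/\sqrt d$. The optimal exponent in (Q.3) therefore lies in $[\frac12,\frac78]$.

## Appendix A. Proofs of auxiliary results

### A.1 Proof of Theorem 2.2.2

Replace $x_i$ by $\left(\begin{smallmatrix}0&x_i\\x_i^*&0\end{smallmatrix}\right)$, and take the upper right corner at the end. After scaling, we may thus assume that the $x_i$ are selfadjoint and $\sum_ix_i^2\le1$. Put $g(\xi):=\sum_i\xi_ix_i$. Using $(z+z^*)^2\le2(zz^*+z^*z)$, we find
$$\mathbb Eg^4=\Big(\sum_ix_i^2\Big)^2+\sum_{i<j}(x_ix_j+x_jx_i)^2\le1+2\sum_{i,j}x_ix_j^2x_i\le3.$$

Let $\chi$ be the nearest-point map from $\mathbb R$ to $[-\frac{\sqrt3}2,\frac{\sqrt3}2]$, so that $|t-\chi(t)|\le t^2/(2\sqrt3)$. Set $f_0:=\chi(g)$ and $x_i':=\mathbb E[\xi_i(g-f_0)]$. Bessel's inequality, proved as in Lemma 2.2.1(ii), gives
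$$\sum_i(x_i')^2\le\mathbb E(g-f_0)^2\le\tfrac1{12}\mathbb Eg^4\le\tfrac14.$$
Thus $x_i=\mathbb E[\xi_if_0]+x_i'$, where $\max\|f_0\|\le\sqrt3/2$ and the selfadjoint family $x'$ has column norm at most $1/2$. Repeat the construction on the successive remainders. This produces functions $f_n$ with $\max\|f_n\|\le2^{-n-1}\sqrt3$, and $f:=\sum_{n\ge0}f_n$ has the required properties. ∎

### A.2 Proof of Theorem 5.1.1

Write $\nu_n:=\nu(T^{\otimes n})$ and $V_j:=B(H_j)$, with the Hilbert–Schmidt inner product. We may assume $T\ne0$ and $n\ge2$. Let $\mathcal X$ be the compact set of triples of unit vectors $X_j\in V_j^{\otimes n}$ at which the maximum defining $\nu_n$ is attained. We first find a triple in $\mathcal X$ consisting of symmetric tensors.

View $X\in V_j^{\otimes n}$ as an array $X(p_1,q_1;\dots;p_n,q_n)$. Let $\mathcal R_0X$ be the usual matrix, with row index $(p_t)$ and column index $(q_t)$. For $1\le l<n$, let $\mathcal R_lX$ be the matrix with
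$$\text{row index }\big(p_l,q_l,(p_t)_{t\ne l,l+1}\big)\quad\text{and column index }\big(q_{l+1},p_{l+1},(q_t)_{t\ne l,l+1}\big).$$
Each $\mathcal R_l$ is a bijective Hilbert–Schmidt isometry. Put $\psi_0:=T^{\otimes n}$ and $\psi_l:=T\otimes\overline T\otimes T^{\otimes(n-2)}$ for $l\ge1$. Comparing coordinates shows that
$$\Big\langle\Big(\bigotimes_jX_j\Big)T^{\otimes n},T^{\otimes n}\Big\rangle=\Big\langle\Big(\bigotimes_j\mathcal R_lX_j\Big)\psi_l,\psi_l\Big\rangle.\tag{A.1}$$

For each $j$, let $w_j$ be uniformly distributed on a finite set of positive definite matrices spanning $V_j$, and put $W_j:=\mathbb E[w_j^{\otimes n}]$. Every $\mathcal R_lW_j$ is positive definite. This is clear for $l=0$. For $l\ge1$, it follows from
$$\mathcal R_l(w_j^{\otimes n})=\operatorname{vec}(w_j)\operatorname{vec}(w_j)^*\otimes w_j^{\otimes(n-2)},$$
where $\operatorname{vec}$ lists the entries of a matrix as a column.

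Choose $(X_j)\in\mathcal X$ to maximize $\sum_j\operatorname{Re}\langle X_j,W_j\rangle$. Fix $l$, and write $Y_j:=\mathcal R_lX_j=U_j|Y_j|$ with $U_j$ unitary. Apply the inequality
$$|\langle Y\psi,\psi\rangle|^2\le\langle|Y|\psi,\psi\rangle\,\langle|Y^*|\psi,\psi\rangle$$
to $Y=\bigotimes_jY_j$ and $\psi=\psi_l$. By (A.1), the left side is $\nu_n^2$ and each factor on the right is at most $\nu_n$. Hence both $(\mathcal R_l^{-1}|Y_j|)_j$ and $(\mathcal R_l^{-1}|Y_j^*|)_j$ belong to $\mathcal X$. Our choice of $(X_j)$ then gives
$$0\ge\sum_j\operatorname{Tr}\Big((\mathcal R_lW_j)\big(|Y_j|+|Y_j^*|-Y_j-Y_j^*\big)\Big)=\sum_j\operatorname{Tr}\Big((\mathcal R_lW_j)(1-U_j)|Y_j|(1-U_j)^*\Big).$$
Positive definiteness forces $(1-U_j)|Y_j|=0$, that is, $Y_j\ge0$.

In particular, all the matrices $\mathcal R_lX_j$ are selfadjoint. Selfadjointness of $\mathcal R_0X_j$ says that exchanging every $p_t$ with $q_t$ conjugates the entries of $X_j$. Selfadjointness of $\mathcal R_lX_j$ says the same of this exchange combined with the swap of the $l$th and $(l+1)$st pairs. Thus $X_j$ is invariant under adjacent swaps, and $X_j\in\operatorname{Sym}^n(V_j)$.

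We conclude with the symmetric subspace argument familiar from the postselection technique [4]. By Schur's lemma,
$$X_j=\dim\operatorname{Sym}^n(V_j)\int\langle X_j,v^{\otimes n}\rangle\,v^{\otimes n}\,dv,$$
where $dv$ is the uniform probability measure on the unit sphere of $V_j$. The dimension is at most $(n+1)^{\dim V_j}$. Substituting into (A.1) gives $\nu_n\le(n+1)^r\nu_1^n$, with $r:=\sum_j\dim V_j$. Product inputs show that
$$\nu_1^{nm}\le\nu_n^m\le\nu_{nm}\le(nm+1)^r\nu_1^{nm}.$$
Taking $m$th roots and letting $m\to\infty$ proves the theorem. ∎
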